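\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fC}{\mathfrak C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\rk}{rk}

\title{Approximation by diagonalizable elements in simple $C^*$-algebras of real rank zero, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact formulae are obtained for the distance from an arbitrary element of a simple $C^*$-algebra of real rank zero to the elements with finite spectrum, and to the elements similar to normal ones, under a regularity assumption which does not involve nuclearity. They give an analogue of the Apostol--Foia\c s--Voiculescu theorem for, among others, all unital separable simple exact $\cZ$-stable algebras of real rank zero. As an application, in the finite case every element is a norm limit of elements similar to normal elements.
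\end{abstract}

{\bf 2020 Subject Classification.} 46L05, 46L80, 47A58, 47A66, 30E10.

\section{Introduction and Notation}

Let $A$ be a unital $C^*$-algebra, and let $\cF(A)$ be the set of its elements with finite spectrum. For $x\in A$ we seek the least size of a perturbation which carries $x$ into $\cF(A)$. There is an obvious obstruction. If $b\in\cF(A)$, then the resolvent set of $b$ is connected and dense, so each $b-z$ lies in the closure of $GL_0(A)$, the identity component of the invertible group. Hence
\begin{equation}\label{eq:obstruction}
\dist(x,\cF(A))\ \ge\ \sup_{z\in\CC}\,\dist(x-z,GL_0(A)).
\end{equation}
We shall prove that equality holds in a large class of simple algebras.

For operators on a separable Hilbert space, the closure of $\cF$ was found by Apostol, Foia\c s and Voiculescu \cite{AFV,Vo}. It consists of the operators whose semi-Fredholm index vanishes wherever it is defined, and it is also the closure of the operators similar to normal ones (see \cite{He}). On the general question of carrying such theorems over to other $C^*$-algebras, see Marcoux \cite{Ma}.

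The natural setting is that of algebras of real rank zero \cite{BP}, and there the known results concern elements which are normal or nearly so. Lin \cite{L93,L96} showed that a $K_1$-valued index is the only obstruction for unitaries, and for normal elements of purely infinite simple algebras, irrational rotation algebras and some other inductive limits. Friis and R\o rdam \cite{FR} generalized these results. Kachkovskiy and Safarov \cite{KS} bounded the distance from $x$ to the normal elements of $\cF(A)$ by a constant times the sum of $\|x^*x-xx^*\|^{1/2}$ and the right side of (\ref{eq:obstruction}). Skoufranis \cite{S1,S2} determined the normal limits of nilpotents, and the normal elements in the closed similarity orbit of a normal element, in purely infinite simple algebras. For general elements the problem is trivial in AF algebras, but to our knowledge it has been open even for irrational rotation algebras and Cuntz algebras.

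Here no assumption is made on $x$. We obtain equality in (\ref{eq:obstruction}) when $A$ is unital, simple, infinite-dimensional, of real rank zero, and satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $A$ is separable, exact, and absorbs the Jiang--Su algebra $\cZ$ tensorially;
\item[(b)] $A$ has stable rank one, a non-empty finite or countable set of extremal tracial states, and strict comparison of projections by traces;
\item[(c)] $A$ has tracial rank zero;
\item[(d)] $A$ is purely infinite.
\end{enumerate}

The central tool is a problem of rational approximation with coefficients of small norm, which we solve by duality. Its solution is the transfer function of a weakly coupled linear system, and attaching this system to an element removes a whole grid of lines from the spectrum. The state space of the system has to be found inside $A$. For this we create eigenspaces of $x$ by a small perturbation, and we use the invariant projections of Haagerup and Schultz \cite{HS} to confine the non-triangular part of $x$ to a very small corner.

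Section \ref{sec:2} contains the distance formulae. Their consequences for diagonalizability, and an example, are in Section \ref{sec:3}.\\

Our notation is as follows. We write $\cN(A)$ for the set of elements $sns^{-1}$, with $n\in A$ normal and $s\in GL(A)$. The elements of $\cD(A)=\cN(A)\cap\cF(A)$ are called \emph{diagonalizable}. Put
\[
m(a)=\max\{\min\sigma(|a|),\ \min\sigma(|a^*|)\}.
\]
Thus $m(a)=\|a^{-1}\|^{-1}$ if $a$ is invertible, and $m(a)=0$ precisely when $a$ is neither left nor right invertible. The $K_1$-class of an invertible element $a$ is $[a]$.

For projections, $p\precsim q$ means that $p$ is equivalent to a subprojection of $q$. Strict comparison of projections by traces means that $p\precsim q$ whenever $\tau(p)<\tau(q)$ for all tracial states $\tau$. In a corner $pAp$, scalars stand for multiples of $p$. Finally, $D(\lambda,r)$ is the open disc with centre $\lambda$ and radius $r$.

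\section{Approximation}\label{sec:2}

The first three subsections are independent of one another, apart from notation. They are combined in the fourth.

\subsection{Projections and the index}

Let $\fC$ be the class of unital, simple, infinite-dimensional $C^*$-algebras of real rank zero which either have stable rank one or are purely infinite. It is closed under passage to matrix algebras and to non-zero corners, and it contains the algebras in (a)--(d); see \cite{R04} for (a) and \cite{L01} for (c). We use three standard facts about $A\in\fC$.
\begin{enumerate}
\item[(F1)] Given non-zero projections $q_1,\dots,q_k$ and $n\ge1$, there is a projection $e\neq0$ such that each $q_j$ dominates $n$ mutually orthogonal projections equivalent to $e$ (see \cite{L01}).
\item[(F2)] Non-zero projections with the same class in $K_0(A)$ are equivalent. For a projection $p\neq0$, the map $a\mapsto[a+1-p]$ induces an isomorphism of $GL(pAp)/GL_0(pAp)$ onto $K_1(A)$ (see \cite{Cu,Ri}). We write $[a]$ for this class too.
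\item[(F3)] Every unitary in $GL_0(A)$ is a norm limit of unitaries with finite spectrum \cite{L93}. In particular it has the form $e^{ih}e^{ih'}$, with $h,h'$ self-adjoint of norm at most $\pi$.
\end{enumerate}

The next lemma is of a well-known type, and we include its short proof.

\begin{lemma}\label{lem:inv}
Let $A\in\fC$ and $a\in A$.
\begin{enumerate}
\item If $p,q$ are non-zero projections, then $\dist(a,GL_0(A))\le\|ap\|+\|qa\|$. In particular, $a\in\overline{GL_0(A)}$ if $m(a)=0$.
\item If $G$ is $GL_0(A)$ or $GL(A)$, and $a\notin G$, then $m(a)\le\dist(a,G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Replacing $a$ by $(1-q)a(1-p)$, we may assume that $ap=qa=0$. Approximate $a^*a$ to within $\eta$ by a positive $h\in(1-p)A(1-p)$ with finite spectrum, and let $e$ be the spectral projection of $h$ for $(2\eta,\infty)$. Then $\|a-ae\|^2\le3\eta$ and $ea^*ae\ge\eta e$. Hence $ae=v|ae|$, where $v\in A$, $v^*v=e\le1-p$ and $vv^*\le1-q$.

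By (F2) the non-zero projections $1-v^*v$ and $1-vv^*$ are equivalent, so $v$ extends to a unitary $u$. Multiplying $u$ on the right by $e+u_0$, for a suitable unitary $u_0\in(1-e)A(1-e)$, we arrange that $[u]=0$. Then $u(|ae|+\eta)$ lies in $GL_0(A)$ and is within $\eta+\sqrt{3\eta}$ of $a$. If $m(a)=0$, real rank zero provides $p,q\ne0$ with $\|ap\|$ and $\|qa\|$ arbitrarily small.

2. Suppose that $b\in G$ and $\|a-b\|<\min\sigma(|a|)$. The segment from $a$ to $b$ consists of left invertible elements, and among these the invertible elements form an open and closed set. So the segment lies in $G$, a contradiction. The same applies to $a^*$.
\end{proof}

Fix an irreducible representation $\pi$ of $A\in\fC$ on a Hilbert space $H$. It is faithful, and its range contains no non-zero compact operator. Consequently
\begin{equation}\label{eq:ess}
\inf\{\|\pi(a)\xi\|:\ \|\xi\|=1,\ \xi\perp L\}=\min\sigma(|a|)
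\end{equation}
for all $a\in A$ and all finite-dimensional subspaces $L\subset H$. The following form of Glimm's lemma lets us copy finite rank perturbations from $H$ into $A$.

\begin{lemma}\label{lem:copy}
Let $L\subset H$ be a non-zero finite-dimensional subspace, let $\cE\subset A$ be compact, and let $\eta>0$. There are a projection $p\neq0$ and a linear map $\xi\mapsto\hat\xi$ from $L$ to $Ap$ such that, for $\xi,\zeta\in L$ and $a\in\cE$,
\[
\hat\zeta^*\hat\xi=\langle\xi,\zeta\rangle p,\qquad
\|\hat\zeta^*a\hat\xi-\langle\pi(a)\xi,\zeta\rangle p\|\le\eta\|\xi\|\|\zeta\|,
\]
and
\begin{equation}\label{eq:copy}
\|a\hat\xi+\hat\zeta\|\le\|\pi(a)\xi+\zeta\|+\eta(\|\xi\|+\|\zeta\|).
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_n$ be an orthonormal basis of $L$. By Kadison's transitivity theorem, $\xi_i=\pi(a_i)\xi_1$ for some $a_i\in A$. The pure state $\varphi=\langle\pi(\cdot)\xi_1,\xi_1\rangle$ can be excised \cite[Prop.~2.2]{AAP}: there are positive elements $h$ of norm one for which $\|h(b-\varphi(b))h\|$ is arbitrarily small, uniformly for $b$ in a given compact set. By real rank zero there are projections $p\neq0$ with $\|hp-p\|$ arbitrarily small. We may therefore make $\|pbp-\varphi(b)p\|$ as small as we wish for all $b=a_i^*aa_j$ with $a\in\cE\cup\{1\}$.

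For the row $v=(a_1p,\dots,a_np)$, the matrix $v^*v$ is then close to the unit of $M_n(pAp)$. Let $\hat\xi_i$ be the entries of $v(v^*v)^{-1/2}$, and extend linearly. This gives the first two assertions. For (\ref{eq:copy}), add the elements $a^*a$ to $\cE$, decrease $\eta$, and expand $(a\hat\xi+\hat\zeta)^*(a\hat\xi+\hat\zeta)$.
\end{proof}

\subsection{Rational approximation with small coefficients}

Let $\Gamma\subset\CC$ be a finite union of closed segments, and let $U\subset\CC$ be open. For $\mu,\mu'\in U\setminus\Gamma$ put
\[
k_{\mu,\mu'}(z)=\frac1{(z-\mu)(z-\mu')}\qquad(z\in\Gamma).
\]
The duality argument below is a variant of the usual proof of the Hartogs--Rosenthal theorem. The coefficients can be kept small because the two poles may lie on opposite sides of $\Gamma$.

\begin{lemma}\label{lem:rational}
Let $f\in C(\Gamma)$ vanish on $\Gamma\setminus U$, and let $\eps>0$. Then $f$ is a uniform limit of finite sums $\sum_ic_ik_{\mu_i,\mu_i'}$ with $\sum_i|c_i|\le\eps$.
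\end{lemma}

\begin{proof}
Otherwise the Hahn--Banach theorem gives a complex measure $\rho$ on $\Gamma$ such that $\int f\,d\rho\neq0$ and $|\int k_{\mu,\mu'}\,d\rho|\le1$ for all $\mu,\mu'\in U\setminus\Gamma$. Its Cauchy transform $C(\mu)=\int(z-\mu)^{-1}d\rho(z)$ satisfies
\[
|C(\mu)-C(\mu')|=|\mu-\mu'|\,\Big|\int k_{\mu,\mu'}\,d\rho\Big|\le|\mu-\mu'|\qquad(\mu,\mu'\in U\setminus\Gamma).
\]
Since $\Gamma$ has area zero, $C$ agrees almost everywhere on $U$ with a Lipschitz function. Thus the distribution $\bar\partial C=-\pi\rho$ is given on $U$ by a bounded function. It is carried by $\Gamma$, so it vanishes on $U$. This contradicts $\int f\,d\rho\ne0$.
\end{proof}

\begin{corollary}\label{cor:feedback}
Let $B$ be a unital Banach algebra, and let $Y\in B$ satisfy $z-Y\in GL_0(B)$ for all $z\in\Gamma\setminus U$. For every $\eps>0$ there are finitely many $c_i\in B$ and $\mu_i,\mu_i'\in U\setminus\Gamma$, with $\sum_i\|c_i\|\le\eps$, such that
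\[
z-Y-\sum_i\frac{c_i}{(z-\mu_i)(z-\mu_i')}
\]
is invertible for every $z\in\Gamma$.
\end{corollary}

\begin{proof}
Regard $\Gamma$ as a finite graph, subdivided so finely that $z-Y\in GL_0(B)$ on each closed edge meeting $\Gamma\setminus U$. Put $g(z)=z-Y$ on those edges, and $g=1$ at the remaining vertices. As $GL_0(B)$ is path connected, $g$ extends to a continuous map $\Gamma\to GL_0(B)$.

The function $\psi(z)=z-Y-g(z)$ vanishes on $\Gamma\setminus U$. By a partition of unity it is a uniform limit of finite sums $\sum_jf_jb_j$, where $b_j\in B$ and the scalar functions $f_j$ vanish on $\Gamma\setminus U$. By Lemma \ref{lem:rational} it is therefore a uniform limit of sums $\sum_ic_ik_{\mu_i,\mu_i'}$ with $\sum_i\|c_i\|\le\eps$. Any such sum whose distance from $\psi$ is less than $\min_\Gamma\|g^{-1}\|^{-1}$ will do.
\end{proof}

\subsection{Triangular forms outside a small corner}

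Let $B$ be a unital $C^*$-algebra. We say that a projection $P$ \emph{triangularizes} $y\in B$ if it is a sum of orthogonal projections $p_1,\dots,p_k$ such that, for some scalars $\lambda_i$,
\[
(1-p_1-\dots-p_{i-1})(y-\lambda_i)p_i=0\qquad(1\le i\le k).
\]
In that case $yP=PyP$, and $Q(y)P=0$ for $Q(z)=\prod_i(z-\lambda_i)$. We allow $P=0$. If $1$ triangularizes $y$, we call $y$ \emph{triangular}.

A block upper triangular element with triangular diagonal blocks is triangular. Every triangular element lies in $\overline{\cD(B)}$. Indeed, after making the $\lambda_i$ distinct we have $y=\sum\lambda_iE_i$, with mutually annihilating idempotents $E_i$ of sum $1$, and conjugation by $(\sum E_i^*E_i)^{1/2}$ makes these self-adjoint.

Let $\cP_\eps(y)$ be the set of projections $P$ which triangularize some $y'$ with $\|y-y'\|<\eps$. Replacing $y'$ by $y'P+y(1-P)$, we may always assume that $y'(1-P)=y(1-P)$. By adding the two perturbations we then see that, with $f=1-P$,
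\begin{equation}\label{eq:concat}
P\in\cP_\eps(y),\quad P'\in\cP_{\eps'}(fyf)\text{ in }fBf
\quad\Longrightarrow\quad P+P'\in\cP_{\eps+\eps'}(y).
\end{equation}

We give two ways of producing such projections. The first localizes an argument used for nilpotent approximation, which rests on Rota's weight \cite{Ro}; compare \cite{AS}, and \cite{ACZ} with the references there.

\begin{lemma}\label{lem:power}
Let $B$ have real rank zero, let $a\in B$, and let $e$ be a projection with $\|a^ne\|\le1$ for some $n\ge1$. Then there is $P\in\cP_{11}(a)$ with $\|(1-P)e\|<1$. In particular $e\precsim P$, and $P=1$ if $e=1$.
\end{lemma}

\begin{proof}
The element $h_0=\sum_{j=0}^{n-1}a^jea^{*j}$ satisfies $e\le h_0$ and $ah_0a^*\le h_0+1$. Choose $h\ge0$ with finite spectrum so close to $h_0$ that
\[
e\le h+\tfrac12,\qquad aha^*\le h+\tfrac32.
\]
Let $E_{-1}$ be the spectral projection of $h$ for $[0,\frac14)$, and $E_j$ that for $[4^{j-1},4^j)$, $j\ge0$. For $i\ge-1$ and $j\ge0$,
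\[
4^{j-1}\|E_iaE_j\|^2\le\|E_iaha^*E_i\|\le4^i+\tfrac32\le7\cdot4^i.
\]
The norm of a single block diagonal is the maximum of the norms of its blocks. Summing over the diagonals gives
\[
\Big\|\sum_{j\ge0}\ \sum_{-1\le i\le j}E_iaE_j\Big\|\le\sqrt{28}\,\sum_{d\ge0}2^{-d}<11.
\]
After this sum is subtracted from $a$, the projection $P=\sum_{j\ge0}E_j$ triangularizes the result: take the $E_j$ in decreasing order of $j$, and all scalars zero. Finally, $\|(1-P)e\|^2=\|E_{-1}eE_{-1}\|\le\frac34$.
\end{proof}

\begin{lemma}\label{lem:poly}
For each monic polynomial $Q$ and all $R,\eps>0$ there is $\eta>0$ with the following property. If $B$ has real rank zero and $y,v\in B$ satisfy $\|y\|\le R$, $\|v\|\le1$ and $\|Q(y)v\|\le\eta$, then there is $P\in\cP_\eps(y)$ with $\|(1-P)v\|<\eps$.
\end{lemma}

\begin{proof}
We use induction on the degree. For $Q=1$ take $P=0$. Now let $Q(z)=(z-\lambda)Q_1(z)$ and $\eta<1$. Implied constants will depend only on $Q$ and $R$.

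Approximate $|y-\lambda|$ to within $\eta$ by $h\ge0$ with finite spectrum. Let $p$ be the spectral projection of $h$ for $[0,\sqrt\eta\,]$, and put $f=1-p$ and $y_1=fyf$. Then $\|(y-\lambda)p\|\le2\sqrt\eta$, so $p\in\cP_{\eps/2}(y)$ for small $\eta$. Moreover,
\[
\sqrt\eta\,\|fQ_1(y)v\|\le\|hQ_1(y)v\|\le\|Q(y)v\|+\eta\|Q_1(y)\|=O(\eta).
\]
Since $\|fy-y_1f\|=\|fyp\|\le2\sqrt\eta$, we also have $\|fQ_1(y)-Q_1(y_1)f\|=O(\sqrt\eta)$. Hence $\|Q_1(y_1)fv\|=O(\sqrt\eta)$.

Put $v_1=(fvv^*f)^{1/2}$, so that $\|bv_1\|=\|bv\|$ for all $b\in fBf$. For small $\eta$ the induction hypothesis, applied in $fBf$, gives $P'\in\cP_{\eps/2}(y_1)$ with $\|(f-P')v_1\|<\eps/2$. By (\ref{eq:concat}), $P=p+P'$ is as required.
\end{proof}

We next recall the results of Haagerup and Schultz that we need. They are stated in \cite{HS} for II$_1$ factors. The form below follows by embedding $M$ in such a factor, since the projections in question are hyperinvariant and so lie in the von Neumann algebra generated by $T$. For their use in triangular decompositions see \cite{DSZ}.

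\begin{theorem}[{\cite[Thms.~1.1 and 8.1]{HS}}]\label{thm:HS}
Let $M$ be a von Neumann algebra with a faithful normal tracial state, and let $T\in M$.
\begin{enumerate}
\item For each Borel set $X\subset\CC$ there is a projection $p\in M$ with $Tp=pTp$, such that the Brown measures of $pTp$ and $(1-p)T(1-p)$, in their corners when these are non-zero, are the normalized restrictions of the Brown measure of $T$ to $X$ and to $\CC\setminus X$.
\item If the Brown measure of $T$ is concentrated on $\{|z|\le t\}$, then $(T^{*n}T^n)^{1/2n}$ converges strongly to an operator of norm at most $t$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:trace}
Let $B$ have real rank zero, and let $\tau$ be a tracial state on $B$. For all $y\in B$ and $\eps>0$ we have $\sup\{\tau(P):P\in\cP_\eps(y)\}=1$.
\end{lemma}

\begin{proof}
Let $M=\pi_\tau(B)''$, $T=\pi_\tau(y)$, $r=\eps/22$ and $0<\theta<\eps/2$. By repeated use of Theorem \ref{thm:HS}(1), $T$ is block upper triangular with respect to non-zero projections $e_1,\dots,e_k\in M$ of sum $1$, where each $T_j=e_jTe_j$ has Brown measure concentrated on a disc $\{|z-\zeta_j|\le r/2\}$.

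Put $a_j=(T_j-\zeta_j)/r$. By Theorem \ref{thm:HS}(2), for large $n$ the spectral projection of $|a_j^n|$ for $[0,1]$ has trace at least $(1-\theta)\tau(e_j)$. Lemma \ref{lem:power}, applied in $e_jMe_j$, gives $T_j'$ with $\|T_j-T_j'\|<\eps/2$ and a monic polynomial $Q_j$ such that $\rk Q_j(T_j')\le\theta\tau(e_j)$. Here $\rk$ denotes the trace of the support projection.

Let $T'$ be obtained from $T$ by replacing each $T_j$ by $T_j'$, and let $Q=Q_1\cdots Q_k$. If $S$ is block upper triangular with two diagonal blocks $S_1,S_2$, and $R_1,R_2$ are polynomials, then
\[
(R_1R_2)(S)=R_1(S_1)R_2(S)+R_1(S)R_2(S_2),
\]
so that $\rk(R_1R_2)(S)\le\rk R_1(S_1)+\rk R_2(S_2)$. By induction, $\rk Q(T')\le\theta$.

Take $\eta$ from Lemma \ref{lem:poly} for the data $Q$, $\|y\|+\eps$ and $\theta$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, with $\chi(0)=1$ and $\chi=0$ on $[\eta,\infty)$. Then $\tau(\chi(|Q(T')|))\ge1-\theta$. By Kaplansky's density theorem there is $y_1\in B$ with $\|y-y_1\|<\eps/2$ such that $v=\chi(|Q(y_1)|)$ satisfies $\tau(v)>1-2\theta$. As $\|Q(y_1)v\|\le\eta$, there is $P\in\cP_\theta(y_1)\subset\cP_\eps(y)$ with $\|(1-P)v\|<\theta$. Thus $\tau(P)\ge\tau(Pv)>1-3\theta$.
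\end{proof}

\begin{definition}
An algebra $A\in\fC$ has \emph{property (S)} if, for every non-zero corner $B=pAp$, all $y\in B$ and $\eps>0$, and every non-zero projection $e\in A$, there is $P\in\cP_\eps(y)$ in $B$ with $p-P\precsim e$.
\end{definition}

This says that Schur's triangularization theorem holds approximately, outside an arbitrarily small corner. It clearly passes to non-zero corners.

\begin{theorem}\label{thm:S}
Each of the conditions (a)--(d) of the introduction implies property (S).
\end{theorem}

\begin{proof}
Fix $B=pAp$, $y$, $\eps$ and $e$. In case (d) we have $p\precsim e$, so we take $P=0$.

In case (c), $B$ also has tracial rank zero \cite{L01}. Hence there are a finite-dimensional subalgebra $F\subset B$ with unit $P$, and $y_1\in F$, such that $\|yP-y_1\|<\eps$ and $p-P\precsim e$. Schur's theorem in $F$ shows that $P\in\cP_\eps(y)$.

In case (a), $A$ is either purely infinite, or has stable rank one, has tracial states, and has strict comparison by traces \cite{R04}. By simplicity and compactness, $\min_\tau\tau(e)>0$. So in the remaining cases it is enough to make $\max_\tau\tau(p-P)$ arbitrarily small.

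Assume (b). Let $\tau_0$ be a convex combination of all the extremal tracial states of $A$, with positive weights. Apply Lemma \ref{lem:trace} repeatedly, each time in the corner left over by the previous step, with the normalized restriction of $\tau_0$ and with errors $\eps/2,\eps/4,\dots$. By (\ref{eq:concat}) we obtain increasing projections $P_n\in\cP_\eps(y)$ with $\tau_0(p-P_n)\to0$. The continuous affine functions $\tau\mapsto\tau(p-P_n)$ decrease to a non-negative upper semicontinuous affine function, which vanishes at every extreme point. It is zero by Bauer's maximum principle, and the convergence is uniform by Dini's theorem.

Finally assume (a), with $A$ finite, and let $0<\theta<\min\{\eps/3,1\}$. By Lemma \ref{lem:trace}, compactness of the tracial state space of $B$, and the minimax theorem, there are $P_1,\dots,P_k\in\cP_{\eps/3}(y)$ and convex weights $\alpha_i$ such that
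\[
\sum_i\alpha_i\tau(P_i)>1-\theta\qquad\text{for all tracial states $\tau$ of $B$.}
\]
Choose $y_i$ with $\|y-y_i\|<\eps/3$, and a single monic polynomial $Q$, such that $Q(y_i)P_i=0$ for all $i$. Choose disjoint closed intervals $I_i\subset[0,1]$ and continuous functions $0\le\chi_i\le1$, supported in $I_i$, with $\int\chi_i\ge(1-\theta)\alpha_i$. Let $Y\in C([0,1],B)$ equal $y_i$ on $I_i$, with $\|Y(t)-y\|<\eps/3$ throughout, and let $v(t)=\sum_i\chi_i(t)P_i$. Then $0\le v\le1$ and $Q(Y)v=0$.

There is a unital embedding of $C[0,1]$ in $\cZ$ under which the unique trace restricts to Lebesgue measure \cite[Thm.~2.1]{R04}. So we may regard $Y$ and $v$ as elements of $B\otimes\cZ$, and every tracial state there exceeds $(1-\theta)^2$ at $v$. The corner $B$ is $\cZ$-stable, and there is an isomorphism $\Phi:B\to B\otimes\cZ$ with $\|\Phi(y)-y\otimes1\|<\eps/3$; see \cite{TW}. Lemma \ref{lem:poly} gives $P'\in\cP_\theta(Y)$ with $\|(1-P')v\|<\theta$. Then $P=\Phi^{-1}(P')$ lies in $\cP_\eps(y)$, and $\tau(P)>(1-\theta)^2-\theta$ for all tracial states $\tau$ of $B$.
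\end{proof}

\subsection{Approximation Theorems}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $A\in\fC$ have property (S); for instance, let $A$ be as in one of (a)--(d). Then for every $x\in A$:
\begin{enumerate}
\item $\dist(x,\cF(A))=\dist(x,\cD(A))$, and this number equals
\[
\sup_{z\in\CC}\dist(x-z,GL_0(A))=\sup\{m(x-z):\ x-z\notin GL_0(A)\}.
\]
\item $\dist(x,\cN(A))$ equals
\[
\sup_{z\in\CC}\dist(x-z,GL(A))=\sup\{m(x-z):\ z\in\sigma(x)\}.
\]
\end{enumerate}
\end{theorem}

We treat the two parts together. Let $G$ be $GL_0(A)$ or $GL(A)$, respectively, and put
\[
\omega(x)=\sup_{z\in\CC}\dist(x-z,G),\qquad \nu(x)=\sup\{m(x-z):\ x-z\notin G\}.
\]
The function $\omega$ is $1$-Lipschitz, and $\nu\le\omega$ by Lemma \ref{lem:inv}. The proof rests on three lemmas, the first of which removes the obstruction at the least possible cost.

\begin{lemma}\label{lem:fill}
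For $x\in A$ and $\eps>0$ there is $x_1\in A$ with $\|x_1-x\|\le\nu(x)+\eps$ and $\omega(x_1)\le3\eps$.
\end{lemma}

\begin{proof}
Let $T=\pi(x)$. Let $\Xi$ be a finite $\eps$-net of the disc $|z|\le\|x\|+\nu(x)+\eps$ which meets $\sigma(x)$, and let $z_1,\dots,z_n$ be the points of $\Xi$ at which $x-z\notin G$. By (\ref{eq:ess}) we can successively choose unit vectors $\xi_j,\xi_j'$ with
\[
\|(T-z_j)\xi_j\|\le\nu(x)+\eps,\qquad\|(T-z_j)^*\xi_j'\|\le\nu(x)+\eps,
\]
in such a way that the $2n$ subspaces $\operatorname{span}\{\xi_j,T\xi_j\}$ and $\operatorname{span}\{\xi_j',T^*\xi_j'\}$ are mutually orthogonal. Let $L$ be their sum. Writing $\xi\zeta^*$ for the operator $\langle\cdot,\zeta\rangle\xi$, put
\[
K=-\sum_j(T-z_j)\xi_j\xi_j^*-\sum_j\xi_j'\xi_j'^*(T-z_j).
\]
This is a direct sum of rank one operators on those subspaces. Thus $\|K\|\le\nu(x)+\eps$, and
\[
(T+K-z_j)\xi_j=0,\qquad(T+K-z_j)^*\xi_j'=0.
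\]

For the other points $z\in\Xi$, let $W_z$ be the compression of $(T-z)^{-1}K$ to $L$. Each $\det(1+tW_z)$ is a non-zero polynomial in $t$. So there is a scalar $t$, with $|1-t|\,\|K\|\le\eps$, for which all the $1+tW_z$ are invertible.

Apply Lemma \ref{lem:copy} to $L$, with $\eta$ small and with $\cE$ consisting of the $x-z_j$, their adjoints, and the $(x-z)^{-1}$ for the other $z\in\Xi$. The formula $\phi(\xi\zeta^*)=\hat\xi\hat\zeta^*$ defines a $*$-homomorphism $\phi:\mathcal B(L)\to A$, and $\phi(K)\hat\xi=\widehat{K\xi}$. Put $x_1=x+\phi(K)$.

By (\ref{eq:copy}) we may assume that $\|(x_1-z_j)\hat\xi_j\|\le\eps$ and $\|(x_1-z_j)^*\hat\xi_j'\|\le\eps$. Lemma \ref{lem:inv}, applied to the range projections of $\hat\xi_j$ and $\hat\xi_j'$, gives $\dist(x_1-z_j,G)\le2\eps$.

For the other $z\in\Xi$, the element $1+t(x-z)^{-1}\phi(K)$ is block lower triangular with respect to $q=\phi(1_L)$ and $1-q$. One diagonal block is $1-q$, and the other is as close as we wish to $\phi(1+tW_z)$. So this element lies in $GL_0(A)$. Hence $x-z+t\phi(K)\in G$, and $\dist(x_1-z,G)\le\eps$.

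It follows that $\dist(x_1-z,G)\le3\eps$ on the whole disc. Outside it, $|z|>\|x_1\|$ and $x_1-z\in G$.
\end{proof}

The other two lemmas concern elements of the form
\begin{equation}\label{eq:split}
w=\sum_{j=1}^k\lambda_jq_j+y,\qquad y\in(1-q)A(1-q),
\end{equation}
where $q_1,\dots,q_k$ are non-zero orthogonal projections with sum $q$. Given $r>0$, we write
\[
U=\bigcup_{j=1}^kD(\lambda_j,r).
\]
It is a standard device in Hilbert space approximation to use approximate eigenvectors to place normal operators on the diagonal of a triangular form; see \cite{He}. We need a direct summand instead, obtained by a similarity whose size does not depend on $r$.

\begin{lemma}\label{lem:split}
Let $\|x\|\le1$, and suppose that $m(x-z)=0$ for all $z\in\sigma(x)$. Let $0<\delta<1$ and $r>0$, and choose $\lambda_1,\dots,\lambda_k\in\sigma(x)$ with $\sigma(x)\subset U$. Then there are $w$ as in (\ref{eq:split}) and $s\in GL(A)$ such that
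\[
\|s^{\pm1}\|\le2/\delta,\qquad\|x-sws^{-1}\|\le3\delta,
\]
and, for all $z\notin U$, $z-w$ is invertible with $[z-w]=[z-x]$.
\end{lemma}

\begin{proof}
Let $T=\pi(x)$ and $\eta>0$. The set $\cE_0=\{(z-x)^{-1}(x-\lambda_j):z\notin U,\ 1\le j\le k\}$ is relatively compact. By (\ref{eq:ess}), choose orthonormal vectors $\xi_1,\dots,\xi_k$ with $\|(T-\lambda_j)\xi_j\|<\eta$. The vectors $\pi(a)^*\xi_i$, $a\in\cE_0$, all lie within $\eta$ of one finite-dimensional subspace. Using (\ref{eq:ess}) again, we extend the orthonormal system by $\xi_1',\dots,\xi_k'$ so that
\[
\|(T-\lambda_j)^*\xi_j'\|<\eta,\qquad|\langle\pi(a)\xi_j',\xi_i\rangle|\le\eta\quad(a\in\cE_0).
\]
Apply Lemma \ref{lem:copy}, and form the rows $V=(\hat\xi_1,\dots,\hat\xi_k)$ and $W=(\hat\xi_1',\dots,\hat\xi_k')$. Then $V^*V=W^*W$ is the unit of $M_k(pAp)$, and $W^*V=0$. With $\Lambda=\diag(\lambda_j)$, we may arrange that
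\begin{equation}\label{eq:small}
xV-V\Lambda,\qquad\Delta:=W^*x-\Lambda W^*,\qquad V^*(z-x)^{-1}(xW-W\Lambda)
\end{equation}
all have norm $O(\eta)$, uniformly in $z\notin U$. Here $\delta$, $r$ and the $\lambda_j$ are fixed, and $\eta\to0$.

Put
\[
x_1=x-\delta(xW-W\Lambda)V^*,\qquad s=1+\delta^{-1}VW^*.
\]
Then $\|x-x_1\|\le2\delta$, $s^{-1}=1-\delta^{-1}VW^*$, $sW=W+\delta^{-1}V$ and $W^*s^{\pm1}=W^*$. For $w_1=s^{-1}x_1s$ we compute
\[
w_1W-W\Lambda=\delta^{-1}s^{-1}(xV-V\Lambda),\qquad
W^*w_1-\Lambda W^*=(\Delta-\delta\Delta WV^*)s.
\]
Let $q_j$ be the range projection of $\hat\xi_j'$, so that $q=WW^*$, and let $y=(1-q)w_1(1-q)$. The two identities show that the element $w$ of (\ref{eq:split}) satisfies $\|w-w_1\|=O(\eta)$. So $\|x-sws^{-1}\|\le3\delta$ for small $\eta$.

For $z\notin U$ we have $z-x_1=(z-x)(1+N_zV^*)$, where $N_z=\delta(z-x)^{-1}(xW-W\Lambda)$. By (\ref{eq:small}) we may assume that $\|V^*N_z\|\le\frac12$. Then for $0\le t\le1$ the element $1+tN_zV^*$ has the inverse $1-tN_z(1+tV^*N_z)^{-1}V^*$. Hence $z-x_1$ is invertible, has the same class as $z-x$, and has an inverse bounded independently of $z\notin U$ and of $\eta$. The same is true of $z-w_1$, and therefore of $z-w$ when $\eta$ is small.
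\end{proof}

\begin{lemma}\label{lem:absorb}
Let $w$ be as in (\ref{eq:split}), and suppose that $z-w\in GL_0(A)$ for all $z\notin U$. Then $w$ is within $15r$ of a triangular element.
\end{lemma}

\begin{proof}
We may assume that $q\ne1$. Let $R=\sup_{z\notin U}\|(z-y)^{-1}\|$, the inverses being taken in $(1-q)A(1-q)$, and let $\eps=\min\{r,1/(2R)\}$. By (F1) and property (S), for each $n\ge1$ we can write $1-q=P_n+f_n$, where $P_n\in\cP_\eps(y)$ and every $q_j$ dominates $n$ orthogonal copies of $f_n$. Thus $y$ is within $\eps$ of
\[
y_n'=\begin{pmatrix}t_n&*\\0&y_n\end{pmatrix},\qquad t_n\text{ triangular},\quad y_n=f_nyf_n.
\]
If some $f_n$ is zero we are done, so suppose that none is.

Let $z\notin U$. Then $z-y_n'$ is invertible, of class zero, and its inverse has norm at most $2R$. The block $z-t_n$ is left invertible and is a limit of invertible elements, so it is invertible. Its class is zero, as $\sigma(t_n)$ is finite. Hence $z-y_n$ is invertible, $\|(z-y_n)^{-1}\|\le2R$, and $[z-y_n]=0$.

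Let $\Pi$ be the $C^*$-algebra of bounded sequences $(a_n)$ with $a_n\in f_nAf_n$, and let $Y=(y_n)$. By polar decomposition, (F2) and (F3), we have $z-Y\in GL_0(\Pi)$ for $z\notin U$. Cover the disc $|z|\le\|w\|+3r$ by finitely many closed squares of a lattice of mesh $r$, and let $\Gamma$ be the union of their boundaries. Corollary \ref{cor:feedback}, applied in $\Pi$ with the bound $r^3$, gives a sum with some number $M$ of terms. Now fix a coordinate $n>2M$, and write $f=f_n$. Discarding zero terms, we have non-zero $c_1,\dots,c_M\in fAf$ and $\mu_i,\mu_i'\in U\setminus\Gamma$ such that $\sum\|c_i\|\le r^3$ and
\begin{equation}\label{eq:schur}
z-y_n-\sum_{i=1}^M\frac{c_i}{(z-\mu_i)(z-\mu_i')}\quad\text{is invertible for all }z\in\Gamma.
\end{equation}

We realize this sum as a transfer function. Put $\beta_i=(\|c_i\|/r)^{1/2}$, and define matrices over $fAf$ by
\[
N=\bigoplus_{i=1}^M\begin{pmatrix}\mu_i&r\\0&\mu_i'\end{pmatrix},\quad
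b=(0,\beta_1,\dots,0,\beta_M)^{\mathsf T},\quad
c=\Big(\frac{c_1}{r\beta_1},0,\dots,\frac{c_M}{r\beta_M},0\Big),\quad
X=\begin{pmatrix}y_n&c\\b&N\end{pmatrix}.
\]
Both $\|b\|^2$ and $\|c\|^2$ are at most $\sum\beta_i^2\le r^2$. The Schur complement $z-y_n-c(z-N)^{-1}b$ is the element in (\ref{eq:schur}). Therefore $\sigma(X)$ does not meet $\Gamma$.

Let $N_0$ be the diagonal matrix obtained by replacing each diagonal entry of $N$ by a $\lambda_j$ within distance $r$ of it, and let $X_0=y_n\oplus N_0$. Then $\|X-X_0\|\le3r$ and $\|X\|\le\|w\|+3r$. So $\sigma(X)$ lies in the union of the open squares. The range projections of the partial sums of the corresponding Riesz idempotents put $X$ in block upper triangular form, each diagonal block $X_l$ having its spectrum in one square, with centre $\zeta_l$ say. The element $(X_l-\zeta_l)/r$ has spectral radius less than one, so Lemma \ref{lem:power} applies to it with $e=1$. Thus $X$ is within $11r$, and $X_0$ within $14r$, of a triangular element of $M_{2M+1}(fAf)$.

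For each of the $2M$ diagonal entries $\lambda_j$ of $N_0$, choose a copy of $f$ under $q_j$. As $n>2M$, these copies can be taken mutually orthogonal. Let $g$ be their sum together with $f$. The element $\sum\lambda_jq_j+y_n'$, which is within $r$ of $w$, is block upper triangular with respect to $P_n$, $g$ and $1-P_n-g$. Its first and last diagonal blocks are triangular, and the middle one corresponds to $X_0$ under the isomorphism $gAg\cong M_{2M+1}(fAf)$. Changing the middle block by at most $14r$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In part 1 we have $\omega(x)\le\dist(x,\cF(A))\le\dist(x,\cD(A))$ by (\ref{eq:obstruction}). If $a$ is normal, then either $a$ is invertible or $m(a)=0$, so $a\in\overline{GL(A)}$ by Lemma \ref{lem:inv}. Hence $\omega(x)\le\dist(x,\cN(A))$ in part 2. Since $\nu\le\omega$, it remains to show that the distance to $\cD(A)$, respectively $\cN(A)$, is at most $\nu(x)$.

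Apply Lemma \ref{lem:fill} repeatedly, with $\eps,\eps/2,\eps/4,\dots$. The resulting sequence converges to some $x_\infty$ with $\|x-x_\infty\|\le\nu(x)+8\eps$ and $\omega(x_\infty)=0$. We may therefore assume that $\nu(x)=0$, and by scaling that $\|x\|\le1$. Then $m(x-z)=0$ on $\sigma(x)$. In part 1 we also have $x-z\in GL_0(A)$ for $z\notin\sigma(x)$. Let $0<\delta<1$ and $r=\delta^3$, and take $w$ and $s$ from Lemma \ref{lem:split}.

In part 1, (F2) and Lemma \ref{lem:absorb} give $\dist(w,\cD(A))\le15r$. Hence
\[
\dist(x,\cD(A))\le3\delta+4\delta^{-2}\cdot15r=63\delta,
\]
and we let $\delta\to0$.

In part 2 we first split off a normal element which carries the index. The function $z\mapsto[z-w]$ is locally constant on the closed set $\CC\setminus U$, and vanishes near infinity. So it has finitely many non-zero values, each taken on a compact, relatively open set $J\subset\CC\setminus U$. As $U\cup J$ is open, there is a polygonal cycle in $U$ with winding number one on $J$ and zero outside $U\cup J$. Thus there are closed polygonal curves $\gamma_1,\dots,\gamma_L:\mathbb T\to U$ and $\kappa_l\in K_1(A)$ such that
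\[
[z-w]=\sum_{l=1}^L\wind(\gamma_l,z)\,\kappa_l\qquad(z\notin U).
\]

By (F1), choose $e\neq0$ such that each $q_j$ dominates $2L+1$ orthogonal copies of $e$. By (F2), choose unitaries $u_l\in eAe$ with $[u_l]=\kappa_l$. Put $n_+=\bigoplus_l\gamma_l(u_l)$ and $n_-=\bigoplus_l\gamma_l(u_l^*)$. These are normal, with spectra in $U$, and
\[
[z-n_\pm]=\pm[z-w]\qquad(z\notin U).
\]
Since $u_l\oplus u_l^*$ has class zero, (F3) shows that $n_+\oplus n_-$ is within $2r$ of an element $\sum_j\lambda_je_j$, where the $e_j$ are orthogonal projections whose sum is the unit of $M_{2L}(eAe)$. Each $e_j$ is equivalent to a proper subprojection of $q_j$. Adding the partial isometries which implement these equivalences, we may identify $M_{2L}(eAe)$ with a corner of $qAq$ so that $e_j\le q_j$ and $e_j\neq q_j$. Then $w$ is within $2r$ of $n_+\oplus w'$, where
\[
w'=\sum_j\lambda_j(q_j-e_j)+(n_-\oplus y).
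\]
In its own corner, $w'$ has the form (\ref{eq:split}), and $z-w'$ is invertible with class zero for $z\notin U$. By Lemma \ref{lem:absorb}, its distance from the diagonalizable elements of that corner is at most $15r$. Therefore $\dist(w,\cN(A))\le17r$, and $\dist(x,\cN(A))\le71\delta$. Again we let $\delta\to0$.
\end{proof}

\section{Diagonalizability}\label{sec:3}

Throughout this section $A\in\fC$ has property (S). We describe the closures of the sets in Theorem \ref{thm:main}, and then compute the distance in an example.

\subsection{Conditions for approximation by elements with finite spectrum}

The first consequence is the analogue of the Apostol--Foia\c s--Voiculescu theorem.

\begin{theorem}\label{thm:afv}
For $x\in A$ the following are equivalent:
\begin{enumerate}
\item $x$ is a norm limit of diagonalizable elements;
\item $x$ is a norm limit of triangular elements;
\item $x$ is a norm limit of algebraic elements;
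\item $x$ is a norm limit of elements with finite spectrum;
\item for each $z\in\CC$, either $x-z\in GL_0(A)$, or $x-z$ is neither left nor right invertible.
\end{enumerate}
\end{theorem}

\begin{proof}
A diagonalizable element is triangular, as one sees from the range projections of the partial sums of its spectral idempotents. Triangular elements are algebraic, and algebraic elements have finite spectrum. Statements 1, 4 and 5 are equivalent by Theorem \ref{thm:main}(1).
\end{proof}

\begin{corollary}\label{cor:finite}
Suppose that $A$ has stable rank one. Then, with $\sup\emptyset=0$,
\[
\dist(x,\cF(A))=\sup\big\{\|(x-z)^{-1}\|^{-1}:\ z\notin\sigma(x),\ [x-z]\ne0\big\}.
\]
In particular, every element with connected resolvent set is a limit of diagonalizable elements, and $\cD(A)$ is dense in $A$ if and only if $K_1(A)=0$.
\end{corollary}

\begin{proof}
One-sided invertible elements of $A$ are invertible, so $m(x-z)=0$ on $\sigma(x)$. The formula now follows from Theorem \ref{thm:main}(1) and (F2). The index vanishes on the unbounded component of the resolvent set, and a unitary with non-zero class is at distance one from $\cF(A)$.
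\end{proof}

\subsection{Conditions for approximation by elements similar to normal ones}

Here the $K_1$-valued index is no longer an obstruction.

\begin{theorem}\label{thm:normal}
If $A$ has stable rank one, then $\cN(A)$ is dense in $A$. If $A$ is purely infinite, then $x\in\overline{\cN(A)}$ if and only if the left and right spectra of $x$ coincide.
\end{theorem}

\begin{proof}
The left and right spectra coincide exactly when $m(x-z)=0$ for all $z\in\sigma(x)$, and this is automatic in stable rank one. Apply Theorem \ref{thm:main}(2).
\end{proof}

For inductive limits of matrix algebras over circles, the first assertion can also be seen directly, since a generic loop of matrices has distinct eigenvalues. No such argument is available in the non-nuclear cases of (a) and (b). Note also that, in contrast with the Hilbert space theorem, $\overline{\cN(A)}$ is strictly larger than $\overline{\cF(A)}$ whenever $K_1(A)\neq0$.

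\subsection{Application to Sums of Two Unitaries}

We consider two algebras, each with a distinguished pair of unitaries $u,v$.
\begin{enumerate}
\item The irrational rotation algebra $A_\theta$, with its standard generators. It has tracial rank zero \cite{EE,L01}.
\item The non-nuclear algebra $C_r^*(\mathbb F_2)\otimes M_{2^\infty}$, with the generators of the free group. It is simple, separable, exact and $\cZ$-stable, with a unique tracial state, and it has real rank zero by \cite[Thm.~7.2]{R92}.
\end{enumerate}
In both algebras $[u]$ and $[v]$ are non-zero, by the Pimsner--Voiculescu exact sequence \cite{PV}. We claim that in both
\begin{equation}\label{eq:example}
\dist(u+\lambda v,\cF(A))=|1-\lambda|\qquad(\lambda\ge0).
\end{equation}

First, $\sigma(u+v)$ is a closed disc. For $A_\theta$ this is \cite[Thm.~11.1]{FJLX}. In $C_r^*(\mathbb F_2)$ the spectrum is invariant under rotations, because of the automorphisms $(u,v)\mapsto(\zeta u,\zeta v)$, $|\zeta|=1$. It contains $0$, since $-1\in\sigma(u^*v)$. It is connected, since that algebra has no non-trivial idempotents \cite{PV}. By Corollary \ref{cor:finite}, $u+v$ is a limit of diagonalizable elements of $A$, which gives the upper bound in (\ref{eq:example}).

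For $\lambda\neq1$ the element $u+\lambda v$ is invertible, with inverse of norm at most $|1-\lambda|^{-1}$. Its class is $[u]$ if $\lambda<1$, and $[v]$ if $\lambda>1$. Taking $z=0$ in Corollary \ref{cor:finite} gives the lower bound.

\section{Conclusions}

In the algebras considered here, one-sided invertibility and the $K_1$-valued index are the only obstructions to approximation by diagonalizable elements, and they determine the distance exactly. Within the class $\fC$, the regularity assumptions (a)--(d) enter only through property (S).

Two questions are not answered by these arguments. We do not know whether strict comparison of projections implies property (S) for an arbitrary tracial state space, without $\cZ$-stability. Nor do we know whether equality holds in (\ref{eq:obstruction}) in every $C^*$-algebra of real rank zero. Simplicity was used in an essential way, to make the eigenspaces of Lemma \ref{lem:split} large enough to hold the system constructed in Lemma \ref{lem:absorb}.

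\end{document}
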